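\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\At}{\mathit{At}}

\title{Counting and listing minimal dominating sets of chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many minimal dominating sets a chordal graph with $n$ vertices can have, and how fast they can be listed. A union of disjoint triangles has $3^{n/3}=1.4422..^n$ of them. This is the maximum for split graphs and for interval graphs, and it has been open whether it is the maximum for all chordal graphs. We show that it is not: for every sufficiently large $n$, some connected chordal graph has more than $1.4432^n$ minimal dominating sets. We also prove that no chordal graph has more than $1.473^n$ of them, and we list them within a polynomial factor of that bound. The best previous upper bound was $1.5048^n$. For strongly chordal graphs we show that the bound $3^{n/3}$ does hold. The upper bounds come from treating minimal dominating sets as minimal models of CNF theories.
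\end{abstract}

\section{Introduction}

Our subject is the number of {\em minimal dominating sets} of a {\em chordal} graph. Graphs in this paper are finite and simple, and $n$ is the number of vertices. We write $N(v)$ for the set of neighbors of a vertex $v$, and we put $N[v]=N(v)\cup\{v\}$. A set of vertices is {\em dominating} if it meets every $N[v]$. It is a {\em minimal} dominating set if no proper subset of it is dominating. A graph is {\em chordal} if it has no induced cycle of length four or more.

Testing all sets of vertices finds the minimal dominating sets in time $2^n n^{O(1)}$. Fomin, Grandoni, Pyatkin and Stepanov \cite{fgps} lowered the base to $1.7159$ for arbitrary graphs. Couturier, Heggernes, van 't Hof and Kratsch \cite{chhk} then began a systematic study of the problem in classes of graphs. For chordal graphs they proved the upper bound $1.6181^n$. Their lower bound, $3^{n/3}$, is attained by $n/3$ disjoint triangles.

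Later work suggested that the triangles might be optimal. Couturier, Letourneur and Liedloff \cite{cll} proved that they are optimal in two principal subclasses of chordal graphs, the split graphs and the interval graphs. Rote \cite{rote} showed that trees have the smaller growth rate $95^{1/13}=1.4194..\,$. The upper bound for chordal graphs was lowered to $1.5214^n$ by Abu-Khzam and Heggernes \cite{ah}, and to $1.5048^n$ by Golovach, Kratsch, Liedloff and Sayadi \cite{gkls}. To the best of our knowledge, neither that bound nor the lower bound has been improved since. The question left open by this line of work is whether $3^{n/3}$ is the correct bound for chordal graphs.

We answer the question in the negative. We also close more than half of the gap between the two bases.

Our method for the upper bounds comes from the work of Lonc and Truszczy\'nski \cite{lt} on minimal models of CNF theories, which does not consider domination. They branch on {\em covers}, that is, families of partial assignments that need only account for the minimal models. They bound the search tree with a lemma of Kullmann \cite{kul} and a measure that rewards a branch for making clauses short. We apply this scheme to the theory whose clauses are the sets $N[v]$. We use two further known ideas: branching at simplicial vertices, as in \cite{chhk,ah,gkls}, and weights that depend on clause size, as in \cite{fgps}.

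The analysis also shares a feature with our counterexample. In one pair of steps, three vertices yield three branches, just as a triangle does, but one of the branches leaves an arbitrary clause behind. In this sense a chordal graph can acquire clauses at no cost. We use that effect to embed any positive CNF theory in a chordal graph.

We state the results in Section \ref{res} and describe the branching algorithm in Section \ref{prel}. Sections \ref{strong} and \ref{chord} specialize it to strongly chordal graphs and to chordal graphs. Section \ref{outl} outlines the proof of the main technical lemma, whose details are in the appendix. Section \ref{low} contains the counterexamples and needs only the definitions. Section \ref{disc} lists the questions that remain.

\section{Main results}\label{res}

We begin with a class in which triangles are optimal. Strongly chordal graphs, defined in Section \ref{strong}, include interval graphs and block graphs. The first theorem therefore extends the result of \cite{cll} on interval graphs.

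\begin{theorem}\label{t-strong}
A strongly chordal graph has at most $3^{n/3}$ minimal dominating sets. The bound is attained whenever $3$ divides $n$.
\end{theorem}

Our main result is that for chordal graphs this bound fails by an exponential factor.

\begin{theorem}\label{t-low}
There is a chordal graph with $637$ vertices and more than $20\cdot 3^{210}>1.54\cdot 3^{637/3}$ minimal dominating sets. For every sufficiently large $n$, there is a connected chordal graph with $n$ vertices and more than $1.4432^n$ minimal dominating sets.
\end{theorem}

In particular, no algorithm lists the minimal dominating sets of chordal graphs in time $3^{n/3}n^{O(1)}$. The example is an instance of a general construction.

\begin{theorem}\label{t-embed}
Let $T$ be a positive CNF theory with $N$ atoms, at least one clause, and $L\geq1$ minimal models. For every $\varepsilon>0$ there is a chordal graph, with some number $n$ of vertices, that has at least $(1-\varepsilon)\,L\,3^{(n-N)/3}$ minimal dominating sets.
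\end{theorem}

Every theory with $L>3^{N/3}$ thus gives a counterexample. The last theorem limits how much can be gained in this or any other way.

\begin{theorem}\label{t-up}
A chordal graph has at most $1.473^n$ minimal dominating sets. They can be listed without repetition in time $1.473^n n^{O(1)}$ and in polynomial space.
\end{theorem}

\section{Preliminaries and a branching algorithm}\label{prel}

All our CNF theories are positive, so we regard clauses as sets. A {\em theory} $T$ consists of a finite set $\At(T)$ of atoms and a finite family of subsets of $\At(T)$, called {\em clauses}. Clauses may be repeated, and an atom need not occur in any clause. A {\em model} is a set of atoms that meets every clause. A model $M$ is minimal exactly when every $a\in M$ has a {\em private} clause, that is, a clause $C$ with $C\cap M=\{a\}$. The minimal dominating sets of a graph are the minimal models of the theory whose clauses are the sets $N[v]$.

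A {\em branch} is a pair $(I,O)$ of disjoint sets of atoms, not both empty. A set $M$ is {\em consistent} with it if $I\subseteq M$ and $O\cap M=\emptyset$. The theory $T[I,O]$ has the atoms $\At(T)\setminus(I\cup O)$. Its clauses are the sets $C\setminus O$, where $C$ ranges over the clauses of $T$ disjoint from $I$. The next lemma is a special case of Lemma 1 in \cite{lt}.

\begin{lemma}\label{l-restrict}
If a minimal model $M$ of $T$ is consistent with $(I,O)$, then $M\setminus I$ is a minimal model of $T[I,O]$.
\end{lemma}
\begin{proof}
If a clause $C$ is disjoint from $I$, then $(C\setminus O)\cap(M\setminus I)=C\cap M$. Hence $M\setminus I$ is a model. A private clause of an atom of $M\setminus I$ is disjoint from $I$, so it yields a private clause in $T[I,O]$.
\end{proof}

A nonempty list of branches is a {\em cover} for $T$ if every minimal model of $T$ is consistent with one of them. A {\em simplification} replaces a theory by one with the same atoms and the same models. Once we fix a simplification and a rule for choosing covers, we obtain the following algorithm, which starts with $S=\emptyset$.

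\begin{quote}
$\mathit{search}(T,S)$
\begin{enumerate}
\item Simplify $T$.
\item If $T$ has an empty clause, return.
\item If $T$ has no clauses, report $S$ and return.
\item For each branch $(I,O)$ in the chosen cover for $T$, call $\mathit{search}(T[I,O],S\cup I)$.
\end{enumerate}
\end{quote}

The theories may carry additional structure, such as a graph. The simplification, the covers and the weight in the next lemma may all depend on it. The lemma is a multiplicative form of the estimate used in \cite{kul,lt}.

\begin{lemma}\label{l-tree}
Suppose that every theory $T$ met by the algorithm has a weight $W(T)\geq1$, that simplification does not increase the weight, and that every cover used in step 4 satisfies
\begin{equation}\label{e-cover}
\sum_{(I,O)} W(T[I,O])\leq W(T).
\end{equation}
Then the input theory $T_0$ has at most $W(T_0)$ minimal models. If the work in each call takes time polynomial in the size of $T_0$, these models can be listed without repetition in polynomial space, and in time $W(T_0)$ times a polynomial.
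\end{lemma}
\begin{proof}
Each branch removes an atom, so the tree of calls has depth at most $|\At(T_0)|$. By (\ref{e-cover}) and induction from the leaves, a call on $T$ has at most $W(T)$ leaves in its subtree.

Let $M$ be a minimal model of $T_0$. Starting at the root, always take the first branch with which $M$ is consistent. By Lemma \ref{l-restrict}, at every node of this path we have $S\subseteq M$, and $M\setminus S$ is a minimal model of the current theory. The path can therefore be continued until the theory has no clauses. At that point $M\setminus S=\emptyset$, and $M$ is reported. A leaf reports at most one set, so the bound follows.

To list the minimal models, we output a reported set only if it is a minimal model of $T_0$ and the current path is the one just described for it. Both conditions can be checked in polynomial time.
\end{proof}

\section{Strongly chordal graphs}\label{strong}

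Following Farber \cite{far}, a graph is {\em strongly chordal} if its vertices have an ordering $v_1,\ldots,v_n$ with the following property: if $i<j$, $k<l$, $v_k,v_l\in N[v_i]$ and $v_k\in N[v_j]$, then $v_l\in N[v_j]$.

\medskip\noindent
{\bf Proof of Theorem \ref{t-strong}.}
We run the algorithm without simplification. Every theory it meets has a set $X$ of vertices as its atoms, and has the clauses $N[v]\cap X$ for $v$ in some set $D$. We give such a theory the weight $3^{|X|/3}$.

In step 4, let $v_i$ be the first vertex of $D$. Put $C=N[v_i]\cap X$ and $d=|C|$. If $v_k,v_l\in C$ and $k<l$, then every clause that contains $v_k$ also contains $v_l$. Hence no minimal model contains both, and every minimal model contains exactly one atom of $C$.

The branches $(\{a\},C\setminus\{a\})$, $a\in C$, therefore form a cover. They satisfy (\ref{e-cover}), because $d\leq3^{d/3}$ for every positive integer $d$. Lemma \ref{l-tree} gives the bound, and disjoint triangles attain it. \qed

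\section{Chordal graphs}\label{chord}

A vertex is {\em simplicial} if its neighbors form a clique. Every nonempty chordal graph has a simplicial vertex \cite{dirac}, and induced subgraphs of chordal graphs are chordal.

We need a class of theories that is preserved by branching at simplicial vertices. A {\em chordal theory} is a theory $T$ together with a chordal graph $G$, where $V(G)\subseteq\At(T)$, and a set $D\subseteq V(G)$. We call the atoms outside $V(G)$ {\em pendant}. We require the following.
\begin{enumerate}
\item For each $v\in D$ there is a designated {\em neighborhood clause} $C_v$, with $C_v\cap V(G)=N[v]$.
\item Every other clause is a {\em clique clause}, that is, its intersection with $V(G)$ is a clique, possibly empty.
\item Every pendant atom belongs to at most one clause.
\end{enumerate}
Clauses are counted with repetition. Each clause has one designated role, even if as a set it would fit several.

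A branch $(I,O)$ is {\em legal} if every $v\in D\cap O$ with $C_v\cap I=\emptyset$ is simplicial. For a legal branch, $T[I,O]$ is again a chordal theory. Its graph is $G-(I\cup O)$, and its designated set is $\{v\in D\setminus O\colon C_v\cap I=\emptyset\}$. A surviving clause $C_v\setminus O$ with $v\in O$ becomes a clique clause. All other surviving clauses keep their roles.

To simplify a chordal theory, we apply the following rules, one at a time, for as long as possible.
\begin{description}
\item[(S1)] Delete a clause that contains another clause. If the deleted clause is $C_v$, remove $v$ from $D$.
\item[(S2)] If a vertex $v\notin D$ has degree at most one and lies in no clique clause, remove it from $G$ and keep it as a pendant atom. The clauses do not change.
\end{description}
The vertex in (S2) lies in at most one clause, namely the neighborhood clause of its neighbor. Both rules therefore produce chordal theories, and both preserve the models. Each application removes a clause of $T$ or a vertex of $G$, so simplification takes polynomial time.

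We set $\tau=1.473$ and
\[
w_0=w_1=1,\qquad w_2=1.012,\qquad w_3=1.15,\qquad w_d=1.19\quad(d\geq4).
\]
The weight of a chordal theory is
\[
W(T)=\tau^{|\At(T)|}\prod_{C\text{ a clique clause}}w_{|C|}.
\]
We have $W(T)\geq1$, and neither (S1) nor (S2) increases the weight.

\begin{lemma}\label{l-main}
Let $T$ be a chordal theory with at least one clause and no empty clause, to which neither (S1) nor (S2) applies. Then $T$ has a cover that consists of legal branches and satisfies (\ref{e-cover}). Such a cover can be found in polynomial time.
\end{lemma}

\noindent
{\bf Proof of Theorem \ref{t-up}.}
For a chordal graph $G$, the clauses $N[v]$, $v\in V(G)$, form a chordal theory with $D=V(G)$. It has no pendant atoms and no clique clauses, so its weight is $\tau^n$. The theorem follows from Lemmas \ref{l-tree} and \ref{l-main}. \qed

\section{An overview of the proof of Lemma \ref{l-main}}\label{outl}

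There are five cases. Cases 1 and 2 deal with a clause of size one and with an empty graph. In the other cases we branch at a simplicial vertex $v$.

If $v$ belongs to a minimal model, it has a private clause, and the other atoms of that clause can be excluded. The only vertices we exclude in this way are neighbors of $v$. Their neighborhood clauses are satisfied by $v$, so no new clique clause arises. If $v$ does not belong to the model, the clique clauses through $v$ become shorter, and the weight records this gain. The only possible loss is that $C_v$ becomes a clique clause.

In Cases 3 and 4 the vertex $v$ lies in no clique clause. In Case 5 it lies in at least one. If in addition $v\in D$, rule (S1) guarantees that each of these clique clauses has a pendant atom. Choosing $v$ excludes all those atoms, and this offsets the loss in the other branch.

One situation explains why the argument cannot reach $3^{1/3}$. Consider a path $y,x,c$ attached to the rest of the graph only at $c$. Suppose that $y$ is already dominated, that $x,c\in D$, and that the other neighbors of $c$ form a clique $K$. Rule (S2), followed by Cases 4 and 5, removes the three vertices in three branches, which choose $x$, $c$ and $y$, respectively. The last branch leaves behind the clause $K$. Thus we need $\tau^3\geq2+w_{|K|}$, and $\tau^3=3$ would leave nothing to pay for clauses. We now construct graphs in which this situation occurs many times.

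\section{Lower bounds}\label{low}

Let $T$ be a theory with $N$ atoms and $m$ clauses, and let $t\geq1$ be an integer. We define a graph $G(T,t)$. The atoms of $T$ form a clique. For each clause $C$, counted with repetition, we add a {\em tail} on $3(t+1)$ new vertices. It consists of
\begin{enumerate}
\item a path $c,x,y$, in which $c$ is also adjacent to every atom of $C$, and
\item $t$ disjoint triangles $\{p_j,q_j,z_j\}$, in which $p_j$ and $q_j$ are also adjacent to $y$.
\end{enumerate}
There are no other edges. The graph has $n=N+3m(t+1)$ vertices.

The graph is chordal. Indeed, we can delete the vertices of each tail in the following order: all $z_j$, all $p_j$, all $q_j$, then $y$, $x$ and $c$. We then delete the atoms. Each vertex is simplicial when it is deleted, and a simplicial vertex lies on no induced cycle of length four or more.

The triangles dominate $y$ under almost all choices, and then the path offers three choices, as a triangle does. Paths that imitate triangles in this way also occur in Rote's extremal trees \cite{rote}. What we add is the use of $N[c]$ as a private clause for the atoms.

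A {\em pick} in a tail consists of one vertex of the path and one vertex of each triangle. We exclude the single choice $\{c,z_1,\ldots,z_t\}$. A pick is {\em open} if it contains $y$, and {\em closed} otherwise. A tail has $a=3^{t+1}-1$ picks, and the proportion of closed picks is
\[
\theta=\frac{2\cdot3^t-1}{3^{t+1}-1}<\frac23 .
\]
For $M\subseteq\At(T)$, let $u(M)$ be the number of clauses disjoint from $M$. For $v\in M$, let $k(v,M)$ be the number of clauses $C$ with $C\cap M=\{v\}$.

\begin{lemma}\label{l-count}
The number of minimal dominating sets of $G(T,t)$ is at least
\[
a^m\sum_{\emptyset\neq M\subseteq\At(T)}\theta^{\,u(M)}\prod_{v\in M}\bigl(1-\theta^{\,k(v,M)}\bigr).
\]
\end{lemma}
\begin{proof}
Fix a nonempty set $M$ of atoms. Choose a pick in every tail so that
\begin{enumerate}
\item[(i)] every clause disjoint from $M$ has a closed pick, and
\item[(ii)] for every $v\in M$, some clause $C$ with $C\cap M=\{v\}$ has an open pick.
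\end{enumerate}
The sets of clauses involved in (i), and in (ii) for the different atoms $v$, are pairwise disjoint. The number of such choices is therefore $a^m$ times the term of the sum that corresponds to $M$. Let $S$ be the union of $M$ and the picks. Since $S$ determines both $M$ and the picks, it suffices to show that $S$ is a minimal dominating set.

The atoms are dominated because they form a clique and $M\neq\emptyset$. In each tail, the pick dominates $x$ and all vertices of the triangles. It dominates $y$ as well, since we excluded the only choice that does not. The vertex $c$ is dominated by $M$ if its clause meets $M$. Otherwise the pick is closed by (i), so it contains $c$ or $x$. Thus $S$ is dominating.

It remains to give each element of $S$ a private clause. For the vertex picked in a triangle we take $N[z_j]=\{p_j,q_j,z_j\}$. For the vertex picked in a path we take $N[x]=\{c,x,y\}$. For $v\in M$ we use the tail given by (ii). There $N[c]=C\cup\{c,x\}$, and this set meets $S$ only in $v$.
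\end{proof}

\noindent
{\bf Proof of Theorem \ref{t-embed}.}
Let $T'$ consist of $k$ copies of each clause of $T$, and let $m$ be the number of its clauses. Every minimal model $M$ of $T$ is nonempty. In $T'$ it satisfies $u(M)=0$ and $k(v,M)\geq k$ for all $v\in M$. By Lemma \ref{l-count}, the graph $G(T',t)$ has at least
\[
L\,a^m\bigl(1-(2/3)^k\bigr)^N
=L\,3^{(n-N)/3}\bigl(1-3^{-t-1}\bigr)^m\bigl(1-(2/3)^k\bigr)^N
\]
minimal dominating sets. We first choose $k$ so that the last factor is at least $1-\varepsilon/2$. This fixes $m$. We then choose $t$ so that the preceding factor is also at least $1-\varepsilon/2$. \qed

\medskip
The lower bounds in \cite{lt} use theories that consist of all subsets of a given size, and these already suffice here. For example, the four 3-element subsets of a 4-element set form a theory with $6>3^{4/3}$ minimal models. The corresponding graphs have no clique with five vertices. Hence the bound $3^{n/3}$ fails even for chordal graphs with clique number four. The Fano plane gives a better base.

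\medskip\noindent
{\bf Proof of Theorem \ref{t-low}.}
Let the atoms be the seven points of the Fano plane. As clauses, take five copies of the complement of each of its seven lines. Let $t=5$. Then
\[
m=35,\qquad n=7+35\cdot18=637,\qquad a=728,\qquad \theta=485/728 .
\]
Put $\rho=\theta^5$, so that $0.1312<\rho<0.1313$. We use two kinds of sets $M$ in Lemma \ref{l-count}.

There are $28$ triples of points that are not lines. Such a triple $M$ meets every clause. For each $v\in M$, exactly one line contains $M\setminus\{v\}$, and that line misses $v$. Thus $k(v,M)=5$, and $M$ contributes $(1-\rho)^3$ to the sum.

There are $21$ pairs of points. A pair $M$ lies on one line, so $u(M)=5$. For each $v\in M$, two lines contain the other point and miss $v$. Thus $k(v,M)=10$, and $M$ contributes $\rho(1-\rho^2)^2$.

The sum is therefore at least
\[
28\cdot0.8687^3+21\cdot0.1312\cdot(1-0.1313^2)^2>18.355+2.661=21.016 .
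\]
By Bernoulli's inequality,
\[
a^{35}=3^{210}(1-1/729)^{35}\geq3^{210}(1-35/729)>0.9519\cdot3^{210}.
\]
Since $21.016\cdot0.9519>20$, the graph has more than $20\cdot3^{210}$ minimal dominating sets. We also have $1.54\cdot3^{7/3}<20$, which proves the first assertion.

For general $n$, take $\lfloor(n-1)/637\rfloor$ disjoint copies of this graph, and add isolated vertices to reach $n-1$ vertices. The number of minimal dominating sets is multiplicative over components. Now add one vertex adjacent to all the others. The resulting graph is connected and chordal, and every minimal dominating set counted so far remains one. Finally,
\[
\frac{\ln20+210\ln3}{637}>0.36688>0.36687>\ln1.4432 ,
\]
and the second assertion follows. \qed

\section{Discussion}\label{disc}

Let $f(n)$ be the largest number of minimal dominating sets of a chordal graph with $n$ vertices. Disjoint unions give $f(n+n')\geq f(n)f(n')$, so the limit $\lambda=\lim f(n)^{1/n}$ exists. We have shown that
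\[
3^{1/3}<1.4432<\lambda\leq1.473 .
\]
This settles whether triangles are optimal, but it does not determine $\lambda$. We do not expect either bound to be exact. Most vertices of our graphs serve only to dominate the vertices $y$, while our upper bound charges nothing for that service. A weight that accounts for it may lower the upper bound further. The situation resembles that of minimal separators, where Gaspers and Mackenzie \cite{gm} also exceeded $3^{n/3}$ by a small exponential factor.

Two further questions remain. We do not know the order of the smallest chordal graph with more than $3^{n/3}$ minimal dominating sets. Nor do we know whether such a graph can have clique number three.

\section*{Appendix}

We prove Lemma \ref{l-main}, beginning with the numerical inequalities it needs. Put $\bar w_2=\tau^{-1}$, and $\bar w_d=w_{d-1}$ for $d\geq3$. The number $\bar w_d$ accounts for a clause of size $d$ after one of its atoms has been excluded. For $d=2$ the other atom is then forced, and removing it gives the factor $\tau^{-1}$. We have $\bar w_d\leq w_d$ for all $d\geq2$, and
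\[
\tau^{-1}<0.6789,\qquad\tau^{-2}<0.4609,\qquad\tau^{-3}<0.3129,\qquad\tau^{-4}<0.2125 .
\]

\begin{lemma}\label{l-num}
Let $r\geq1$, and let $d_1,\ldots,d_r\geq2$ be integers. Put
\[
P=\prod_i w_{d_i},\qquad \bar P=\prod_i\bar w_{d_i},\qquad s=\sum_i\tau^{1-d_i}.
\]
Then
\begin{align}
\bar P+\min(1,s)&\leq\tau P,\label{e-one}\\
1.19\,\bar P+\min(\tau^{-r},\tau^{1-r}s)&\leq\tau P.\label{e-two}
\end{align}
\end{lemma}
\begin{proof}
We may assume that $d_1\leq\cdots\leq d_r$. Replacing a term greater than $5$ by $5$ leaves $P$ and $\bar P$ unchanged and increases $s$. So we may also assume that $d_r\leq5$.

Let $\Delta=\tau P-\bar P$ and $\Delta'=\tau P-1.19\bar P$. Since $\bar w_d\leq w_d$, appending a term $d$ to the sequence gives new values of at least $w_d\Delta$ and $w_d\Delta'$, respectively.

The following table gives lower bounds for $\Delta$ and upper bounds for $\min(1,s)$.
\begin{center}
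\begin{tabular}{lcc|lcc}
sequence & $\Delta$ & $\min(1,s)$ & sequence & $\Delta$ & $\min(1,s)$\\ \hline
$2$ & 0.811 & 0.679 & $3,5$ & 0.811 & 0.674\\
$3$ & 0.681 & 0.461 & $4,4$ & 0.763 & 0.626\\
$4$ & 0.602 & 0.313 & $4,5$ & 0.717 & 0.526\\
$5$ & 0.562 & 0.213 & $5,5$ & 0.669 & 0.425\\
$2,2$ & 1.047 & 1 & $3,5,5$ & 0.965 & 0.886\\
$2,3$ & 1.027 & 1 & $4,4,4$ & 0.961 & 0.939\\
$2,4$ & 0.993 & 0.992 & $4,4,5$ & 0.908 & 0.839\\
$2,5$ & 0.966 & 0.892 & $4,5,5$ & 0.853 & 0.738\\
$3,3$ & 0.923 & 0.922 & $5,5,5$ & 0.797 & 0.638\\
$3,4$ & 0.852 & 0.774 & $5,5,5,5$ & 0.948 & 0.850
\end{tabular}
\end{center}
This proves (\ref{e-one}) for the sequences listed. For any other sequence, consider its longest prefix that appears in the table. There are three possibilities.
\begin{enumerate}
\item The prefix is $2,2$ or $2,3$. It already has $\Delta>1$.
\item The prefix is $3,3$. The next term gives $\Delta\geq0.923\cdot1.15>1$.
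\item The prefix ends in $4$ or $5$ and has $\Delta\geq0.852$. The next term gives $\Delta\geq0.852\cdot1.19>1$.
\end{enumerate}
Further terms do not decrease $\Delta$, so (\ref{e-one}) holds for every sequence.

We turn to (\ref{e-two}). For $r=1$ and $d_1=2,3,4,5$, the value of $\Delta'$ exceeds $0.682$, $0.489$, $0.384$ and $0.336$, respectively. In each case $\Delta'\geq\tau^{1-d_1}=s$, which proves (\ref{e-two}) for $r=1$. When $d_1\geq4$ we even have $\Delta'\geq1.2\,\tau^{1-d_1}$.

Let $r\geq2$. If $d_1\leq3$, then $\Delta'\geq\tau^{-2}\geq\tau^{-r}$. If $d_1\geq4$, then
\[
\Delta'\geq1.2\cdot1.19^{r-1}\tau^{1-d_1}\geq r\,\tau^{1-r}\tau^{1-d_1}\geq\tau^{1-r}s,
\]
because $1.19\tau>1.75$ and $1.2\cdot1.75^{r-1}\geq r$.
\end{proof}

We now construct the cover. The {\em cost} of a branch $(I,O)$ is $W(T[I,O])/W(T)$, and we must show that the costs sum to at most $1$. Each atom of $I\cup O$ contributes a factor $\tau^{-1}$ to the cost. Each newly created clique clause contributes its weight. An existing clique clause can only stay the same, shrink or disappear, so it contributes a factor of at most $1$, which we may ignore.

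In each case we assume that no earlier case applies. Throughout, $M$ denotes a minimal model of $T$.

\medskip\noindent
{\bf Case 1.} There is a clause $\{a\}$.

The single branch $(\{a\},\emptyset)$ is legal and forms a cover. Its cost is at most $\tau^{-1}$.

\medskip\noindent
{\bf Case 2.} The graph $G$ has no vertices.

Let $C$ be a clause, and let $d=|C|$. All atoms of $C$ are pendant, so $M$ contains exactly one of them. The branches $(\{a\},C\setminus\{a\})$, $a\in C$, are legal and form a cover. Their total cost is at most $d\tau^{-d}\leq d\,3^{-d/3}\leq1$.

\medskip\noindent
{\bf Comment.} From now on every clause has at least two atoms, and we fix a simplicial vertex $v$. We use three facts.
\begin{enumerate}
\item[(F1)] Every neighborhood clause that contains $v$ contains $N[v]$. Indeed, such a clause is $C_u$ for some $u\in N[v]$, and $N[v]\subseteq N[u]$.
\item[(F2)] If $v\in M$, then $M$ contains no pendant atom of a clause through $v$. Such an atom would have no private clause.
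\item[(F3)] A branch $(\{v\},O)$ with $O\cap V(G)\subseteq N(v)$ is legal and creates no clique clause, because $v\in C_u$ for every $u\in D\cap O$. A branch $(I,\{v\})$ is also legal. The only clique clause it can create is $C_v\setminus\{v\}$, and this requires $v\in D$.
\end{enumerate}
Every branch below has one of the two forms in (F3).

\medskip\noindent
{\bf Case 3.} The vertex $v$ lies in no clique clause, and $v\notin D$.

Since (S2) does not apply, $|N(v)|\geq2$. If $v\in M$, a private clause of $v$ must be a neighborhood clause. By (F1), $M\cap N(v)=\emptyset$. Hence the branches
\[
(\{v\},N(v)),\qquad(\emptyset,\{v\})
\]
form a cover. Their total cost is at most $\tau^{-3}+\tau^{-1}<0.992$.

\medskip\noindent
{\bf Case 4.} The vertex $v$ lies in no clique clause, and $v\in D$.

Let $d=|C_v|$. If $v\in M$, then $M\cap N(v)=\emptyset$ as in Case 3. Together with (F2), this gives $M\cap C_v=\{v\}$. The first branch is $(\{v\},C_v\setminus\{v\})$, and its cost is at most $\tau^{-d}$.

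The second branch covers the models without $v$. For $d=2$ it is $(C_v\setminus\{v\},\{v\})$. For $d\geq3$ it is $(\emptyset,\{v\})$, which creates a clique clause of size $d-1$. In both situations its cost is at most $\bar w_d/\tau$.

We therefore need $\tau^{1-d}+\bar w_d\leq\tau$. For $d=2$, $d=3$, $d=4$ and $d\geq5$, the left-hand side is at most $1.3578$, $1.4729$, $1.4629$ and $1.4025$, respectively.

\medskip\noindent
{\bf Case 5.} The vertex $v$ lies in a clique clause.

Let $K_1,\ldots,K_r$ be all the clique clauses that contain $v$, and let $d_i=|K_i|$. We define $P$, $\bar P$ and $s$ as in Lemma \ref{l-num}. Each $K_i\cap V(G)$ is a clique containing $v$, so it is a subset of $N[v]$. Let $Z$ be the set of pendant atoms in $K_1\cup\cdots\cup K_r$.

Suppose first that $v\notin M$. Let $I$ be the set of atoms $b$ such that $\{v,b\}$ is one of the clauses $K_i$. Then $M$ is consistent with the branch $(I,\{v\})$. Since (S1) does not apply, the clauses $K_i$ of size two give distinct atoms of $I$. Each of these clauses disappears together with its atom of $I$. Every longer clause $K_i$ loses the atom $v$ or disappears. Thus $K_i$ accounts for a factor of at most $\bar w_{d_i}/w_{d_i}$. By (F3), the cost of the branch is at most
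\[
\frac{\bar P}{\tau P}\quad\text{if }v\notin D,
\qquad\qquad
\frac{1.19\,\bar P}{\tau P}\quad\text{if }v\in D .
\]

Suppose next that $v\in M$. By (F2), $M\cap Z=\emptyset$. We claim that $M\cap K_i=\{v\}$ for some $i$. This is clear if some $K_i$ is a private clause of $v$. Otherwise $v$ has a private neighborhood clause, and (F1) gives $M\cap N(v)=\emptyset$. Since $K_i\subseteq N[v]\cup Z$, the claim then holds for every $i$.

We can therefore cover the minimal models that contain $v$ in either of two ways. One is the single branch $(\{v\},Z)$. The other consists of the $r$ branches $(\{v\},O_i)$, where $O_i=(Z\cup K_i)\setminus\{v\}$. Each of these branches removes all the clauses $K_i$ and creates no clique clause. We choose the way that attains the minimum in
\[
h=\min\Bigl(\tau^{-|Z|},\ \sum_{i=1}^r\tau^{-|O_i|}\Bigr).
\]
Its total cost is at most $h/(\tau P)$. Together with $(I,\{v\})$, the chosen branches form a cover.

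\medskip\noindent
{\bf Subcase (i).} $v\notin D$.

Since $|O_i|\geq d_i-1$, we have $h\leq\min(1,s)$. By (\ref{e-one}), the total cost of the cover is at most $(\bar P+h)/(\tau P)\leq1$.

\medskip\noindent
{\bf Subcase (ii).} $v\in D$.

Since (S1) does not apply, no $K_i$ is contained in $C_v$. But $K_i\cap V(G)\subseteq N[v]\subseteq C_v$, so every $K_i$ has a pendant atom. That atom lies in no other clause. Hence $|Z|\geq r$ and $|O_i|\geq(d_i-1)+(r-1)$, which gives $h\leq\min(\tau^{-r},\tau^{1-r}s)$. By (\ref{e-two}), the total cost of the cover is at most $(1.19\bar P+h)/(\tau P)\leq1$.

\medskip\noindent
{\bf Comment.} The five cases are exhaustive. Finding a simplicial vertex, deciding which case applies and writing down the cover all take polynomial time. This completes the proof of Lemma \ref{l-main}. \qed

\end{document}
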